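\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\boa}{\mathbf a}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\Wl}{W_{\mathrm{loc}}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Evaluation modules and BGG reciprocity for current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of BGG reciprocity for the current algebra of $\lie{sl}_{n+1}$ by counting homomorphisms to tensor products of evaluation modules. No graded character is computed, and everything that we need about Weyl modules is proved from their definition.
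\end{abstract}

\maketitle

\section*{Introduction}

Let $\lie g$ be a complex simple Lie algebra. The simple graded modules $V(\lambda,r)$ for the current algebra $\lie g[t]$ are labelled by a dominant weight and an integer. Between $V(\lambda,r)$ and its projective cover $P(\lambda,r)$ lie the local and global Weyl modules of Chari and Pressley \cite{CP}. BGG reciprocity asserts that the projective modules are filtered by global Weyl modules, with multiplicities that can be read off from composition series of the local Weyl modules.

Bennett, Chari and Manning \cite{BCM} conjectured this, and proved it for $\lie{sl}_2$ using an explicit model of the global Weyl modules. Bennett, Berenstein, Chari, Khoroshkin and Loktev \cite{BBCKL} proved it for $\lie{sl}_{n+1}$, and Chari and Ion \cite{CI} in all types. These two papers first filter $P(\lambda,r)$ by \emph{quotients} of global Weyl modules, and then compare characters to see that no quotient is proper. The comparison uses the freeness of a global Weyl module over its highest weight algebra, the identification of the characters of local Weyl modules with specialized Macdonald polynomials, and a Cauchy or orthogonality identity for those polynomials. Khoroshkin's homological criteria \cite{Kh} also draw on freeness and on Macdonald theory. In type $A$ one can instead pass by Schur--Weyl duality \cite{FKM} to the symmetric group, where Kato \cite{Ka} has given an algebraic treatment based on the work of Garsia and Procesi.

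In this paper we prove the theorem of \cite{BBCKL} using only the Poincar\'e--Birkhoff--Witt theorem, the finite-dimensional representation theory of $\lie{sl}_{n+1}$ and Newton's identities. We keep the filtration of \cite{BBCKL} and replace the comparison of characters by the following observation. Let $T$ be a tensor product of fundamental modules evaluated at distinct points, of highest weight $\mu$. Since $T$ is irreducible, a non-zero map $P(\lambda,r)\to T$ is non-zero on the layer of the filtration belonging to $\mu$. Frobenius reciprocity supplies as many independent maps as this layer has generators. So every relation in the layer is killed by all maps from the covering sum of global Weyl modules to $T$. As the points vary, these maps separate vectors, and there can be no relation at all.

To carry this out we need an upper bound for the dimension of a local Weyl module. The bound is due to Chari and Pressley \cite{CP} for $\lie{sl}_2$ and is the main result of Chari and Loktev \cite{CL} for $\lie{sl}_{n+1}$. It is a substantial part of the problem, so we prove it rather than quote it. The induction on the rank and the final binomial count are those of \cite{CL}, but by passing to coinvariants we avoid constructing a basis. The induction starts from the rank one case of the decomposition procedure of Feigin and Makedonskyi \cite{FM}.

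Section 2 states the theorem and deduces it from two propositions. The first is proved in Section 3. Section 4 contains the dimension bound, from which the second proposition is derived in Section 5. For general $\lie g$ the fundamental local Weyl modules can be reducible, and our argument does not recover the all-types theorem of \cite{CI}.

\section{Preliminaries}

\subsection{}
We work over $\bc$ and write $\bz_+$ for the non-negative integers. For a Lie algebra $\lie a$, put $\lie a[t]=\lie a\otimes\bc[t]$ and $\lie a[t]_+=\lie a\otimes t\bc[t]$. These Lie algebras and their enveloping algebras are graded by $\deg t=1$. The degree $s$ part of a graded space $M$ is $M[s]$.

Let $\lie g=\lie{sl}_{n+1}=\lie n^-\oplus\lie h\oplus\lie n^+$ and $\bu=\bu(\lie g[t])$. In terms of matrix units, the Chevalley generators are
\[
x_i^+=E_{i,i+1},\qquad x_i^-=E_{i+1,i},\qquad h_i=E_{i,i}-E_{i+1,i+1}\qquad(1\le i\le n).
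\]
The set of dominant integral weights is $P^+=\sum_i\bz_+\omega_i$, and $\nu\le\mu$ means that $\mu-\nu$ is a sum of positive roots. For $\lambda\in P^+$, let $V(\lambda)$ be the irreducible $\lie g$-module with highest weight vector $v_\lambda$. Thus $\dim V(\omega_i)=\binom{n+1}{i}$.

If $\se,\sh,\sff$ is the standard basis of $\lie{sl}_2$, we abbreviate $\se\otimes t^k$, $\sh\otimes t^k$, $\sff\otimes t^k$ to $\se_k,\sh_k,\sff_k$.

\subsection{}
Let $\mathcal I$ be the category of $\bz$-graded $\lie g[t]$-modules $M$ with $\dim M[s]<\infty$ for all $s$, with degree-preserving morphisms. Placing $V(\lambda)$ in degree $r$ and letting $\lie g[t]_+$ act by zero gives a simple object $V(\lambda,r)$. Its multiplicity in $M$ is
\[
[M:V(\lambda,r)]=\dim\Hom_{\lie g}(M[r],V(\lambda)).
\]
We shall also meet ungraded modules. The symbol $\Hom_{\lie g[t]}$ always refers to all homomorphisms, with no condition on degrees.

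\section{The main result}

\subsection{}\label{weyl}
The projective cover of $V(\lambda,r)$ in $\mathcal I$ is the induced module
\[
P(\lambda,r)=\bu\otimes_{\bu(\lie g)}V(\lambda,r)
\]
(see \cite{CG}; we use only this formula). The global Weyl module $W(\lambda,r)$ is its quotient by the relation $\lie n^+[t](1\otimes v_\lambda)=0$. Imposing also $\lie h[t]_+(1\otimes v_\lambda)=0$ gives the local Weyl module $\Wl(\lambda,r)$. We write $w_\lambda$ for the generator of either quotient, and omit $r$ when it is zero.

By the PBW theorem, these modules belong to $\mathcal I$, and
\[
W(\lambda)=\bu(\lie n^-[t])\bu(\lie h[t]_+)w_\lambda,\qquad \Wl(\lambda)=\bu(\lie n^-[t])w_\lambda .
\]
The weights of $W(\lambda)$ are therefore $\le\lambda$. They are permuted by the Weyl group, so they are finite in number.

Suppose that a $\lie g[t]$-module $M$ is a sum of finite-dimensional $\lie g$-modules, and that $v\in M_\lambda$ is killed by $\lie n^+[t]$. By the definitions, there is a unique homomorphism $W(\lambda)\to M$ sending $w_\lambda$ to $v$. It factors through $\Wl(\lambda)$ if $\lie h[t]_+v=0$.

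\subsection{}\label{main}
A \emph{filtration by global Weyl modules} of an object $M$ of $\mathcal I$ is a chain of graded submodules $M=M_0\supset M_1\supset\cdots$, with zero intersection, in which every $M_k/M_{k+1}$ is a direct sum of modules $W(\mu,s)$. Let $[M:W(\mu,s)]$ be the total number of copies of $W(\mu,s)$. The lowest graded piece of $W(\mu,s)$ is $V(\mu)$, in degree $s$. Hence, if the degrees of $M$ are bounded below, induction on $s$ shows that these numbers do not depend on the filtration.

The following is the main theorem of \cite{BBCKL}.

\begin{thm}
Let $\lie g=\lie{sl}_{n+1}$, $\lambda\in P^+$ and $r\in\bz$. Then $P(\lambda,r)$ admits a filtration by global Weyl modules, and for all $\mu\in P^+$ and $s\in\bz$,
\[
[P(\lambda,r):W(\mu,s)]=[\Wl(\mu,r):V(\lambda,s)].
\]
\end{thm}

Both sides are unchanged when the same integer is added to $r$ and $s$, so we may take $r=0$. The proof rests on two propositions.

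\subsection{}\label{filt}
List $P^+$ as $\lambda_0,\lambda_1,\dots$ in such a way that $\lambda_j\le\lambda_k$ implies $j\le k$. Put $M=P(\lambda)$, and let $M_k$ be the submodule generated by the weight spaces $M_{\lambda_j}$ with $j\ge k$. This is the canonical filtration of \cite{BBCKL}. The first proposition also comes from that paper; we prove it directly in Section 3.

\begin{prop}
We have $M_0=M$ and $\bigcap_kM_k=0$. For every $k$ there is a surjection in $\mathcal I$,
\[
\varphi_k:\bigoplus_{s\ge0}W(\lambda_k,s)^{\oplus c(k,s)}\longrightarrow M_k/M_{k+1},\qquad c(k,s)=[\Wl(\lambda_k):V(\lambda,s)].
\]
\end{prop}

\subsection{}\label{eval}
Given $\mu=\sum_im_i\omega_i\in P^+$, let $Z_\mu$ be the set of families $z=(z_{ij})$ of pairwise distinct complex numbers, indexed by $1\le i\le n$, $1\le j\le m_i$. For $z\in Z_\mu$, set
\[
T_z=\bigotimes_{i=1}^n\bigotimes_{j=1}^{m_i}V(\omega_i),
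\]
where $x\otimes t^k$ acts on the factor labelled $(i,j)$ as $z_{ij}^kx$. (The set $Z_0$ has one element, for which $T_z=\bc$.) By Lagrange interpolation, evaluation at the points $z_{ij}$ maps $\lie g[t]$ onto $\bigoplus_{i,j}\lie g$. Hence $T_z$ is an \emph{irreducible} $\lie g[t]$-module.

The weights of $T_z$ are $\le\mu$, and its $\mu$-weight space is spanned by the product $v_z$ of the highest weight vectors. It follows that
\begin{equation}\label{pi}
\Hom_{\lie g[t]}(W(\mu),T_z)=\bc\,\pi_z,\qquad\text{where }\pi_z(w_\mu)=v_z .
\end{equation}
The second proposition is proved in Section 5.

\begin{prop}
Let $\mu\in P^+$.
\begin{enumerate}
\item[(i)] For every $z\in Z_\mu$, the $\lie g$-modules $\Wl(\mu)$ and $T_z$ are isomorphic.
\item[(ii)] $\bigcap_{z\in Z_\mu}\ker\pi_z=0$.
\end{enumerate}
\end{prop}

\subsection{}\label{deduce}
We now deduce Theorem \ref{main}. By Proposition \ref{filt}, it is enough to show that each $\varphi_k$ is injective. Put $\mu=\lambda_k$ and $c=\sum_sc(k,s)$, and let $X$ be the source of $\varphi_k$.

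Fix $z\in Z_\mu$. By Proposition \ref{eval}(i), $c$ is the multiplicity of $V(\lambda)$ in the $\lie g$-module $T_z$. As an ungraded module, $X$ is $W(\mu)^{\oplus c}$. Frobenius reciprocity and \eqref{pi} therefore give
\begin{equation}\label{count}
\dim\Hom_{\lie g[t]}(M,T_z)=\dim\Hom_{\lie g}(V(\lambda),T_z)=c=\dim\Hom_{\lie g[t]}(X,T_z).
\end{equation}
No $\lambda_j$ with $j>k$ is a weight of $T_z$, so every homomorphism $\psi:M\to T_z$ vanishes on $M_{k+1}$. Thus we have a linear map
\[
\Hom_{\lie g[t]}(M,T_z)\longrightarrow\Hom_{\lie g[t]}(X,T_z),\qquad\psi\mapsto\psi\circ\varphi_k .
\]
If $\psi\ne0$, then $\psi$ is onto, because $T_z$ is irreducible. In particular $\psi$ is non-zero on $M_\mu\subset M_k$, and hence $\psi\circ\varphi_k\ne0$. So the linear map is injective, and by \eqref{count} it is bijective.

Consequently every homomorphism $X\to T_z$ vanishes on $\ker\varphi_k$. If $(u_1,\dots,u_c)\in\ker\varphi_k$, we obtain $\pi_z(u_j)=0$ for all $j$ and all $z\in Z_\mu$. By Proposition \ref{eval}(ii), every $u_j$ is zero. \qed

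\begin{rem}
The module $M/M_{k+1}$ is the largest quotient of $M$ each of whose weights lies below one of $\lambda_0,\dots,\lambda_k$. It has a finite filtration with layers $M_j/M_{j+1}$, $j\le k$. So the truncated form of reciprocity in \cite{BBCKL} follows as well.
\end{rem}

\section{The canonical filtration}

In this section we prove Proposition \ref{filt}.

\subsection{}
Since $M$ is generated by a vector of dominant weight, $M_0=M$. Fix $s$. The space $\bigoplus_{p\le s}M[p]$ is finite-dimensional, so for large $k$ none of its weights is a $\lambda_j$ with $j\ge k$. For such $k$ the module $M_k$ is generated in degrees $>s$, and $M_k[s]=0$. Hence $\bigcap_kM_k=0$.

\subsection{}
Fix $k$, and put $\mu=\lambda_k$ and $N=M/M_{k+1}$. Every irreducible $\lie g$-summand of $N$ is a $V(\lambda_j)$ with $j\le k$. Hence $N$ has no weight $>\mu$, and $\lie n^+[t]N_\mu=0$. Each vector in $N_\mu[s]$ thus defines a morphism from $W(\mu,s)$ to $\bu N_\mu=M_k/M_{k+1}$.

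Let $C=N_\mu/\lie h[t]_+N_\mu$. Homogeneous vectors of $N_\mu$ whose images span $C$ generate $N_\mu$ over $\bu(\lie h[t]_+)$, by induction on the degree, and so they generate $M_k/M_{k+1}$. As we may include zero vectors among them, $\varphi_k$ exists provided that
\begin{equation}\label{gens}
\dim C[s]\le\dim\Hom_{\lie g}(\Wl(\mu)[s],V(\lambda))\qquad(s\ge0).
\end{equation}

\subsection{}
Let $\sigma$ be the anti-automorphism of $\bu$ that transposes matrices and fixes $t$. Let $N^\vee=\bigoplus_sN[s]^*$, with $N[s]^*$ in degree $-s$ and with the action $(u\xi)(v)=\xi(\sigma(u)v)$. The $\lie g$-modules $N^\vee[-s]$ and $N[s]$ have the same weight multiplicities. So $N^\vee$ has no weight $>\mu$, and $N^\vee[0]$ is either $V(\lambda)$ or zero.

Extend $\xi\in C[s]^*$ by zero on the other weight spaces of $N[s]$. We obtain a vector of weight $\mu$ in $N^\vee[-s]$. It is killed by $\lie h[t]_+$ by the definition of $C$, and by $\lie n^+[t]$ for weight reasons. The resulting homomorphism $\Wl(\mu)\to N^\vee$, $w_\mu\mapsto\xi$, restricts to a map of $\lie g$-modules
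\[
\phi_\xi:\Wl(\mu)[s]\longrightarrow N^\vee[0].
\]
If $\phi_\xi=0$, then $\bu[s]\xi=0$, which says that $\xi$ vanishes on $\bu[s]N[0]=N[s]$. Hence the linear map $\xi\mapsto\phi_\xi$ is injective. This proves \eqref{gens} and Proposition \ref{filt}. \qed

\section{A dimension estimate}

\subsection{}\label{dim}
The aim of this section is a short proof of the following inequality of \cite{CP,CL}.

\begin{prop}
For $\mu=\sum_im_i\omega_i\in P^+$, we have $\displaystyle\dim\Wl(\mu)\le\prod_{i=1}^n\binom{n+1}{i}^{m_i}$.
\end{prop}

\subsection{}\label{sl2}
We begin with $\lie{sl}_2$. As in \cite{FM}, it pays to pass to an Iwahori subalgebra. Let $\lie b\subset\lie{sl}_2[t]$ be spanned by $\sff_k,\sh_k,\se_{k+1}$ for $k\ge0$. It has an automorphism $\theta$ given by
\[
\theta(\sff_k)=\se_{k+1},\qquad\theta(\se_{k+1})=\sff_k,\qquad\theta(\sh_k)=-\sh_k .
\]
Below, $\binom ma=0$ unless $0\le a\le m$.

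\begin{lem}
Let $m\in\bz_+$ and $d\in\bc$, and let $v$ be a vector in a $\lie b$-module such that
\[
\sh_0v=dv,\qquad\se_kv=\sh_kv=0\quad(k\ge1),\qquad\sff_0^{m+1}v=0.
\]
Then, for every $a\in\bz$, the $(d-2a)$-eigenspace of $\sh_0$ on $\bu(\lie b)v$ has dimension at most $\binom ma$.
\end{lem}

\begin{proof}
For $k\ge1$, the commutation relations give
\begin{equation}\label{comm}
\sh_k\sff_0^jv=-2j\,\sff_k\sff_0^{j-1}v\quad(j\ge1),\qquad
\se_k\sff_0^jv=-j(j-1)\,\sff_k\sff_0^{j-2}v\quad(j\ge2).
\end{equation}
If $m=0$, the first formula shows that all $\sff_k$ kill $v$, so $\bu(\lie b)v=\bc v$. Let $m\ge1$, argue by induction, and put $v'=\sff_0^mv$. The image of $v$ in $\bu(\lie b)v/\bu(\lie b)v'$ satisfies the hypotheses with $m-1$ in place of $m$. This quotient therefore contributes at most $\binom{m-1}{a}$.

The second formula in \eqref{comm}, with $j=m+1$, gives $\sff_k\sff_0^{m-1}v=0$ for $k\ge1$. Together with the first formula and $\sff_0v'=0$, this yields
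\[
\sff_kv'=0\quad(k\ge0),\qquad\sh_kv'=0\quad(k\ge1).
\]
Moreover $\se_1^mv'=0$. Indeed, $\se_1^m\sff_0^m$ has weight zero and positive degree. By the PBW theorem for $\lie b$, it is a combination of monomials ending in $\se_k$ or $\sh_k$ with $k\ge1$, and these kill $v$.

Thus, for the action twisted by $\theta$, the vector $v'$ satisfies the hypotheses with $m-1$ and $d'=2m-d$ in place of $m$ and $d$. The eigenvalue $d-2a$ becomes $2a-d=d'-2(m-a)$. So $\bu(\lie b)v'$ contributes at most $\binom{m-1}{m-a}=\binom{m-1}{a-1}$, and the two contributions add up to $\binom ma$.
\end{proof}

Taking $v=w_\mu$ and summing over $a$ proves Proposition \ref{dim} for $n=1$.

\subsection{}\label{coinv}
Now let $n\ge2$. Let $\lie g'=\lie{sl}_n$ be the upper left block of $\lie g$, and put $\lie m=\lie n^-\cap\lie g'$. For a $\lie g'[t]$-module $Y$, write $\overline Y=Y/\lie m[t]Y$.

The matrices $y_i=E_{n+1,i}$, $1\le i\le n$, span an abelian complement to $\lie m$ in $\lie n^-$. The elements $y_{i,k}=y_i\otimes t^k$ generate a polynomial subalgebra $S$ of $\bu$. Put $W=\Wl(\mu)$. By the PBW theorem $W=\bu(\lie m[t])Sw_\mu$, so $u\mapsto uw_\mu$ induces a surjection $S\to\overline W$. For $\boa=(a_1,\dots,a_n)\in\bz_+^n$, let $S_\boa$ be the span of the monomials having, for each $i$, exactly $a_i$ factors of the form $y_{i,k}$. Let $\overline W_\boa$ be the image of $S_\boa$ in $\overline W$.

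\begin{lem}
We have $\dim\overline W_\boa\le\prod_{i=1}^n\binom{m_i}{a_i}$.
\end{lem}

\begin{proof}
Let $R^a\subset\bc[X_0,X_1,\dots]$ be the span of the monomials with $a$ factors, graded by $\deg X_k=k$. For $p\in R^a$ and $x\in\lie g$, write $p(x)=p(x\otimes1,x\otimes t,\dots)\in\bu$. Set
\[
J_i=\{p\in R^{a_i}:p(x_i^-)w_\mu=0\}.
\]
This is a graded subspace of $R^{a_i}$. By Lemma \ref{sl2}, applied to the $i$-th simple root, its codimension is at most $\binom{m_i}{a_i}$.

Identify $R^{a_1}\otimes\cdots\otimes R^{a_n}$ with $S_\boa$ by $p_1\otimes\cdots\otimes p_n\mapsto p_1(y_1)\cdots p_n(y_n)$, and let
\[
K=\sum_{i=1}^nR^{a_1}\otimes\cdots\otimes J_i\otimes\cdots\otimes R^{a_n}.
\]
The codimension of $K$ in $S_\boa$ is at most $\prod_i\binom{m_i}{a_i}$. The space $K$ is spanned by the products $p(y_i)u$, where $p\in J_i$ is homogeneous and $u$ is a monomial with $a_j$ factors $y_{j,k}$ for each $j\ne i$ and no others.

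Give $S$ a new grading, called \emph{height}, in which $y_{j,k}$ has height $jk$. The products $p(y_i)u$ are homogeneous for the height. We claim that each of them has the same image in $\overline W$ as a combination of monomials in $S_\boa$ of smaller height. Granting this, induction on the height shows that a height-graded complement to $K$ in $S_\boa$ maps onto $\overline W_\boa$, which proves the lemma.

If $i=n$, then $y_n=x_n^-$ and $u\,p(y_n)w_\mu=0$, so the claim holds. Let $i<n$, so that $x_i^-\in\lie m$. Since $[y_j,x_i^-]=\delta_{j,i+1}y_i$, the maps $g\mapsto[g,x_i^-\otimes t^k]$ are the commuting derivations
\[
D_k=\sum_{l\ge0}y_{i,k+l}\frac{\partial}{\partial y_{i+1,l}}
\]
of $S$. For $g\in S$ we have $g\,(x_i^-\otimes t^k)\equiv D_kg$ modulo the right ideal $\lie m[t]\bu$. Iterating, $g\,p(x_i^-)\equiv p(D_0,D_1,\dots)g$. As $p(x_i^-)w_\mu=0$, it follows that $p(D_0,D_1,\dots)g$ maps to zero in $\overline W$.

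Take $g=y_{i+1,0}^{a_i}u$. Then $p(D_0,D_1,\dots)g$ lies in $S_\boa$. The $l$-th term of $D_k$ changes the height by $ik-l$, so the terms with $l=0$ give the top component:
\[
p(D_0,D_1,\dots)g=p(y_i)\Big(\frac{\partial}{\partial y_{i+1,0}}\Big)^{a_i}\big(y_{i+1,0}^{a_i}u\big)+\text{terms of smaller height}.
\]
The first term on the right is a positive integer multiple of $p(y_i)u$. This proves the claim.
\end{proof}

\subsection{}
We complete the proof of Proposition \ref{dim} by induction on $n$. Write $\Wl'(\nu)$ for the local Weyl modules of $\lie g'[t]$; by induction they obey the bound. Let $Y$ be an object of the category $\mathcal I$ for $\lie g'$, with finitely many weights and with $\dim\overline Y<\infty$. We claim that
\begin{equation}\label{hw}
\dim Y\le\sum_\nu\dim\overline Y_\nu\cdot\dim\Wl'(\nu),
\end{equation}
where $\nu$ runs over the dominant weights of $\lie g'$.

Indeed, if $Y\ne0$, choose a maximal weight $\nu$ of $Y$. Then $Y_\nu$ embeds in $\overline Y$, so it is finite-dimensional. Let $v\in Y_\nu$ be a non-zero homogeneous vector of largest degree. It is killed by $(\lie n^+\cap\lie g')[t]$ and by $(\lie h\cap\lie g')[t]_+$, and so generates a quotient $Y'=\bu(\lie m[t])v$ of $\Wl'(\nu)$. Since $\overline{Y/Y'}=\overline Y/\bc v$, induction on $\dim\overline Y$ proves \eqref{hw}.

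By Section \ref{weyl} and Lemma \ref{coinv}, we may apply \eqref{hw} to $W$. For $i<n$, the element $h_i$ acts on $\overline W_\boa$ by $m_i-a_i+a_{i+1}$. Summing over the $\boa$ with $0\le a_i\le m_i$, and using $\binom n0=\binom nn=1$, we get
\begin{align*}
\dim W&\le\sum_\boa\ \prod_{i=1}^n\binom{m_i}{a_i}\prod_{i=1}^{n-1}\binom ni^{m_i-a_i+a_{i+1}}\\
&=\prod_{i=1}^n\ \sum_{a=0}^{m_i}\binom{m_i}{a}\binom ni^{m_i-a}\binom n{i-1}^{a}
\ =\ \prod_{i=1}^n\binom{n+1}{i}^{m_i}.
\end{align*}
This proves Proposition \ref{dim}. \qed

\section{Proof of Proposition \ref{eval}}

Fix $\mu=\sum_im_i\omega_i\in P^+$. Let $A\subset\bu(\lie h[t]_+)$ be the polynomial algebra generated by the elements $h_i\otimes t^k$ with $1\le i\le n$ and $1\le k\le m_i$, and let $A_+$ be its ideal of positive degree. What follows is a form of the usual passage from the dimension bound to freeness over $A$ (see \cite{CP,CFK}). Part (ii) of the proposition is closely related to the embeddings of global Weyl modules studied in \cite{BCGM}.

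\subsection{}\label{top}
The next lemma is from \cite{CP}. It depends on an identity of Garland \cite{G}, which we derive in the course of the proof.

\begin{lem}
We have $W(\mu)_\mu=Aw_\mu$.
\end{lem}

\begin{proof}
Let $r\ge1$. By the PBW theorem there is a polynomial $G_r$ such that
\[
\se_1^r\sff_0^r\equiv(r!)^2\,G_r(\sh_0,\sh_1,\dots,\sh_r)
\]
modulo the left ideal of $\bu(\lie{sl}_2[t])$ generated by the $\se_k$. Apply both sides to the highest weight vector in a tensor product of $\ell\ge r$ copies of $\bc^2$, evaluated at arbitrary points $z_1,\dots,z_\ell$. With $p_k=\sum_jz_j^k$, this gives
\[
\sum_{j_1<\cdots<j_r}z_{j_1}\cdots z_{j_r}=G_r(\ell,p_1,\dots,p_r).
\]
The power sums $p_1,\dots,p_r$ are algebraically independent, and $\ell\ge r$ is arbitrary. Hence $G_r$ does not involve its first variable, and Newton's identities give
\[
G_r(\sh_0,\dots,\sh_r)\in\frac{(-1)^{r-1}}{r}\,\sh_r+\bc[\sh_1,\dots,\sh_{r-1}].
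\]
If $r>m_i$, then $(x_i^-)^rw_\mu=0$, and therefore
\[
(h_i\otimes t^r)w_\mu\in\bc[h_i\otimes t,\dots,h_i\otimes t^{r-1}]\,w_\mu .
\]
As $\bu(\lie h[t]_+)$ is commutative, induction on $r$ shows that $Aw_\mu$ is stable under every $h_i\otimes t^r$. Thus $Aw_\mu=\bu(\lie h[t]_+)w_\mu=W(\mu)_\mu$.
\end{proof}

\subsection{}
For $a\in A$, the vector $aw_\mu$ has weight $\mu$ and is killed by $\lie n^+[t]$. So the rule $(uw_\mu)a=uaw_\mu$, $u\in\bu$, defines a right action of $A$ on $W(\mu)$ which commutes with $\lie g[t]$. Lemma \ref{top} gives $\lie h[t]_+w_\mu\subset A_+w_\mu$, whence
\[
\Wl(\mu)=W(\mu)/W(\mu)A_+ .
\]
Choose a graded $\lie g$-submodule $L$ of $W(\mu)$ complementary to $W(\mu)A_+$. Then $L\cong\Wl(\mu)$ as $\lie g$-modules, and $W(\mu)=LA$ by induction on the degree.

Let $z\in Z_\mu$. The element $h_i\otimes t^k$ acts on $v_z$ by the power sum $\sum_{j=1}^{m_i}z_{ij}^k$. Hence each $a\in A$ acts on $v_z$ by a polynomial $a(z)$, and
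\[
\pi_z(va)=a(z)\,\pi_z(v)\qquad(v\in W(\mu),\ a\in A).
\]
Since $T_z$ is irreducible, we get $T_z=\pi_z(LA)=\pi_z(L)$. But $\dim L\le\dim T_z$ by Proposition \ref{dim}. So $\pi_z$ restricts to an isomorphism of $\lie g$-modules $L\to T_z$, which proves (i).

Finally, let $v_1,\dots,v_d$ be a basis of $L$, and suppose that $v=\sum_jv_ja_j$, with $a_j\in A$, is killed by every $\pi_z$. The vectors $\pi_z(v_j)$ are linearly independent, so $a_j(z)=0$ for all $j$ and all $z\in Z_\mu$. The set $Z_\mu$ is Zariski dense in the space of all families $(z_{ij})$, and the power sums $\sum_jz_{ij}^k$ with $1\le i\le n$, $1\le k\le m_i$ are algebraically independent. Hence every $a_j$ is zero, and $v=0$. This proves (ii), and completes the proof of Theorem \ref{main}. \qed

\end{document}
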